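\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BG}{\mathbf G}
\newcommand{\BT}{\mathbf T}
\newcommand{\BB}{\mathbf B}
\newcommand{\CV}{\mathcal V}
\newcommand{\tH}{\mathsf H}
\newcommand{\tL}{\mathsf L}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sums of eigenvalues on metric graphs]
{On the sums of eigenvalues of the weighted Laplacian on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solomyak's sharp estimate $n^2\la_n\le|\BG|\int_\BG V\,dx$ for the equation
$-\la\Delta u=Vu$, $V\ge0$, on a metric graph $\BG$ is shown to remain true,
with the same constant, when $n$ is replaced by $n+\sum_{k>n}\la_k/\la_n$.
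This gives $\sum_{k>n}\la_k\le(4n)^{-1}|\BG|\int_\BG V\,dx$, which is best
possible for every $n$. The product $|\BG|\int_\BG V\,dx$ is also replaced by
a smaller quantity, so that the estimates and the Weyl asymptotics extend to
graphs of infinite length. In addition, a uniform bound with the Weyl
constant is obtained for the Fredholm determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\BG$ be a connected metric graph, $x_0$ one of its vertices, and $V$ a
real-valued function on $\BG$. We study the problem
\begin{equation}\label{1:prob}
-\la\Delta u=Vu,\qquad u(x_0)=0,
\end{equation}
with the Kirchhoff conditions at all other vertices. Its variational
formulation is recalled in Section 3. We write $\pm\la_n^\pm$ for the positive
and the negative eigenvalues, where $\la_1^\pm\ge\la_2^\pm\ge\dots$ and finite
sequences are continued by zeros. We put $V_\pm=\max(\pm V,0)$.

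M. Solomyak \cite{S1} proved that if the total length $|\BG|$ is finite and
$V\in\tL^1(\BG)$, then
\begin{equation}\label{1:sol}
n^2\la_n^\pm\le|\BG|\int_\BG V_\pm\,dx,\qquad\forall n\in\N,
\end{equation}
and
\begin{equation}\label{1:weyl}
n\sqrt{\la_n^\pm}\to\pi^{-1}\int_\BG\sqrt{V_\pm}\,dx,\qquad n\to\infty .
\end{equation}
There is no $n$ for which the constant in \eqref{1:sol} can be lowered. We
show that one can nevertheless enlarge the left-hand side, reduce the
right-hand side, and drop the assumption $|\BG|<\infty$.

Call a Borel function $W:\BG\setminus\{x_0\}\to(0,\infty)$ {\sl admissible} if
it is integrable and every point $x\ne x_0$ can be reached from $x_0$ by a
path along which $W$ does not increase. For $V\ge0$ set
\begin{equation}\label{1:J}
J(V)=\inf_W\ \int_\BG W\,dx\int_\BG\frac VW\,dx,
\end{equation}
the infimum being taken over all admissible $W$. By Cauchy's inequality,
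$J(V)\ge(\int_\BG\sqrt V\,dx)^2$, with equality if $\sqrt V$ is admissible.
If $|\BG|<\infty$, the choice $W\equiv1$ gives
\begin{equation}\label{1:JL}
J(V)\le|\BG|\int_\BG V\,dx .
\end{equation}
Our main result reads as follows.

\begin{thm}\label{1:main}
Let $\BG$ be a connected graph of finite or infinite total length, and let
$V=\overline V$ satisfy $J(|V|)<\infty$. Then
\begin{equation}\label{1:min}
\sum_{k=1}^\infty\min(\la_k^\pm,\la)\le\sqrt{\la\,J(V_\pm)},\qquad\forall\la>0,
\end{equation}
and
\begin{equation}\label{1:tail}
\sum_{k>n}\la_k^\pm\le\frac{J(V_\pm)}{4n},\qquad\forall n\in\N .
\end{equation}
Moreover, the asymptotic formula \eqref{1:weyl} is valid.
\end{thm}

For $\la=\la_n^\pm>0$ the inequality \eqref{1:min} becomes
\begin{equation}\label{1:ind}
\Bigl(n+\sum_{k>n}\frac{\la_k^\pm}{\la_n^\pm}\Bigr)^2\la_n^\pm\le J(V_\pm).
\end{equation}
In view of \eqref{1:JL}, the estimate \eqref{1:sol} is obtained from this by
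discarding the sum. In the other direction, summation of \eqref{1:sol} gives a
bound for the tail which, for large $n$, is four times worse than the one
given by \eqref{1:tail} and \eqref{1:JL}. The factor $(4n)^{-1}$ is best
possible for every $n$. We shall also see that $\min(x,1)$ is the only concave
function which yields a strengthening of \eqref{1:sol} of this type
(Proposition \ref{5:uniq}).

The constants in \eqref{1:sol} and \eqref{1:weyl} differ by the factor
$\pi^2$. Our second result shows that this gap disappears after averaging in
the logarithmic scale, uniformly in the graph and in the weight.

\begin{thm}\label{1:det}
Under the assumptions of Theorem \ref{1:main},
\begin{gather}
\prod_{k=1}^\infty(1+z^2\la_k^\pm)\le\exp\bigl(z\sqrt{J(V_\pm)}\bigr),
\qquad\forall z>0,\label{1:prod}\\
\sum_{k=1}^n\sqrt{\la_k^\pm}\le\frac{\log n+4}{\pi}\sqrt{J(V_\pm)},
\qquad\forall n\in\N.\label{1:log}
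\end{gather}
\end{thm}

Let us comment on earlier work. For a segment, the extremal problem for an
individual eigenvalue goes back to M.G. Krein \cite{K}, and \eqref{1:weyl}
for $V\in\tL^1$ is due to M.Sh. Birman and Solomyak, see \cite{BS}. In
\cite{S2} the estimate \eqref{1:sol} was carried over, with sharp constants,
to approximation in the spaces $\tL^p$. For the constant weight on compact
graphs, the sharp uniform bound was found by L. Friedlander \cite{F};
G. Berkolaiko, J.B. Kennedy, P. Kurasov and D. Mugnolo \cite{BKKM} refined it
in terms of the number of cycles and of boundary vertices. Recently K. Naderi
and N. Nicolussi \cite{NN} optimized an individual eigenvalue over all measures
of a given mass on a fixed compact graph. They found the first optimal value
and the asymptotics of the higher ones. All these results concern one
eigenvalue at a time. As far as we know, \eqref{1:sol} has remained the best
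estimate which is uniform both in the graph and in the weight.

For the half-line and for trees of infinite length, other sufficient
conditions for \eqref{1:weyl} are given in \cite{BB,NS,EHL}; we do not claim
that ours includes them all. The use of a monotone function $W$ is in the
spirit of F. Calogero's bound \cite{C} for non-increasing $V$ on the
half-line. In that special case his bound for an individual eigenvalue,
$n\sqrt{\la_n}\le\frac2\pi\int\sqrt V\,dx$, has a better constant than the one
available for all graphs.

The proof of \eqref{1:sol} in \cite{S1} splits a tree into pieces and imposes
one Dirichlet condition on each of them. This amounts to the choice of an
orthogonal projection of a given rank. For sums of eigenvalues, Ky Fan's
principle allows one to use any operator $0\le K\le I$ of a given trace. Our
main tool, Theorem \ref{2:K}, makes use of this freedom. The variational
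setting, the idea of passing to a tree, and the derivation of the asymptotics
from the estimate are taken from \cite{S1}.

The paper is organized as follows. The operator $K$ is constructed in
Section~2. In Section~3 we set the problem for general measures and reduce it
to finitely many masses on a tree. Theorems \ref{1:main} and \ref{1:det} are
proved in Section~4. Section~5 deals with their sharpness and with some
consequences, and Section~6 with the problem without the Dirichlet condition.

\section{Graphs and trees. Contractions associated with a tree}

Our graphs are connected and have at most countably many edges. Each edge has
finite length and each vertex has finite degree. A {\sl path} is a simple arc
composed of finitely many edges or parts of edges, and $\rho(x,y)$ is the
infimum of the lengths of the paths joining $x$ and $y$. For elements $f,g$
of a Hilbert space, $f\otimes g$ denotes the operator $(\,\cdot\,,g)f$.

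In this section $\BT$ is a tree with finitely many edges and with a root
$x_0$, and $\CV$ is the set of its vertices other than $x_0$. For $v\in\CV$ we
denote by $v'$ the neighbour of $v$ on the path to the root, and by $\ell_v$
the length of the edge joining $v'$ and $v$. The set $S_v$ consists of all
vertices $y$ such that the path from $x_0$ to $y$ contains $v$.

Let $\mu$ be a finite non-negative measure on $\CV$. For a set $S$ of
vertices, $\tL^2(S)$ is the subspace of $\tL^2(\mu)$ formed by the functions
vanishing outside $S$, and $\chi_S$ is the characteristic function of $S$. We
abbreviate $\chi_{S_v}$ to $\chi_v$.

\begin{thm}\label{2:K}
Let $b$ be a positive function on $\CV$ such that $b(v)\le b(v')$ whenever
$v'\ne x_0$. Then there is an operator $K$ in $\tL^2(\mu)$ such that
$0\le K\le I$,
\begin{equation*}
\tr K\le\sum_{v\in\CV}\frac{\mu(v)}{b(v)},\qquad\text{and}\qquad
\bigl((I-K)\chi_v,\chi_v\bigr)\le\frac{b(v)}4,\quad\forall v\in\CV .
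\end{equation*}
\end{thm}

The operator will be assembled from the leaves towards the root. As in the
pivotal method of sampling theory \cite{DT}, each finished part passes on a
single numerical remainder.

Given a number $b>0$, we call $(S,K,w,m)$ a {\sl $b$-block} if $S$ is a set of
vertices, $K$ is a self-adjoint operator in $\tL^2(S)$, $w\in\tL^2(S)$,
$0\le m\le b$, and
\begin{equation}\label{2:block}
b^{-1}w\otimes w\le K\le I,\qquad (I-K)\chi_S=(1-m/b)\,w,\qquad(w,\chi_S)=m .
\end{equation}
The number $m$ is the {\sl remainder} of the block. By \eqref{2:block},
\begin{equation}\label{2:quarter}
\bigl((I-K)\chi_S,\chi_S\bigr)=m(1-m/b)\le b/4 .
\end{equation}
If $m=0$, then \eqref{2:quarter} and $I-K\ge0$ give $(I-K)\chi_S=0$, and so
$w=0$. If $m>0$, then
\begin{equation}\label{2:cs}
I-K\ge(m^{-1}-b^{-1})\,w\otimes w .
\end{equation}
Indeed, this is trivial for $m=b$. For $0<m<b$ it follows from Cauchy's
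inequality for the form of $I-K$, applied to $\chi_S$ and an arbitrary
$\varphi$:
\[
(1-m/b)^2|(\varphi,w)|^2\le m(1-m/b)\bigl((I-K)\varphi,\varphi\bigr).
\]

Every set $S=\{v\}$ carries an {\sl elementary} $b$-block. If $\mu(v)\le b$,
it is given by $K=b^{-1}\mu(v)I$, $w=\chi_S$, $m=\mu(v)$. If $\mu(v)>b$, it
is given by $K=I$, $w=0$, $m=0$. In both cases $\tr K\le\mu(v)/b$.

We need two operations on blocks.

\begin{lem}\label{2:lem}
{\rm(a)} Let $(S,K,w,m)$ be a $b$-block and $\tilde b\ge b$. Then there is a
$\tilde b$-block $(S,K,\tilde w,\tilde m)$, with the same $S$ and $K$, such
that $\tilde m\le\tilde b/2$. For $\tilde b=b$ one can take
$\tilde m=\min(m,b-m)$.

{\rm(b)} Let $(S_j,K_j,w_j,m_j)$, $j=1,2$, be $b$-blocks with
$S_1\cap S_2=\emptyset$ and $m_1+m_2\le b$. Put
\[
K=K_1\oplus K_2+b^{-1}(w_1\otimes w_2+w_2\otimes w_1).
\]
Then $(S_1\cup S_2,K,w_1+w_2,m_1+m_2)$ is a $b$-block. The compression of $K$
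to $\tL^2(S_j)$ is $K_j$, and $\tr K=\tr K_1+\tr K_2$.
\end{lem}

\begin{proof}
(a) If $m=0$, take $\tilde w=0$ and $\tilde m=0$. Let $m>0$. The function
$x(1-x/\tilde b)$ vanishes at $x=0$ and is at least $m(1-m/b)$ at $x=m$.
Hence the smaller root $\tilde m$ of the equation
\[
\tilde m(1-\tilde m/\tilde b)=m(1-m/b)
\]
satisfies $0\le\tilde m\le\min(m,\tilde b/2)$. Put
$\tilde w=(\tilde m/m)w$. Then
\[
\tilde b^{-1}\tilde w\otimes\tilde w\le b^{-1}w\otimes w,\qquad
(1-\tilde m/\tilde b)\tilde w=(1-m/b)w,\qquad(\tilde w,\chi_S)=\tilde m,
\]
and \eqref{2:block} follows. For $\tilde b=b$ the two roots are $m$ and $b-m$.

(b) Write $S=S_1\cup S_2$, $w=w_1+w_2$ and $m=m_1+m_2$. Then $(w,\chi_S)=m$
and
\begin{gather*}
K-b^{-1}w\otimes w=\bigoplus_{j=1,2}\bigl(K_j-b^{-1}w_j\otimes w_j\bigr)\ge0,\\
(I-K)\chi_S=\sum_{j=1,2}(1-m_j/b)w_j-b^{-1}(m_2w_1+m_1w_2)=(1-m/b)w .
\end{gather*}
Let us check that $K\le I$. If some $m_j$ is zero, then $w_j=0$ and
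$K=K_1\oplus K_2\le I$. Otherwise take $\varphi\in\tL^2(S)$ and put
$a_j=(\varphi,w_j)$. By \eqref{2:cs} and Cauchy's inequality,
\[
\bigl((I-K)\varphi,\varphi\bigr)\ge
\frac{|a_1|^2}{m_1}+\frac{|a_2|^2}{m_2}-\frac{|a_1+a_2|^2}{b}
\ge\Bigl(\frac1m-\frac1b\Bigr)|a_1+a_2|^2\ge0 .
\]
The last assertion holds because the terms added to $K_1\oplus K_2$ are
off-diagonal.
\end{proof}

We refer to the operation (a) as {\sl reduction} and to (b) as {\sl joining}.

\begin{proof}[Proof of Theorem \ref{2:K}]
For each $v\in\CV$ we construct a $b(v)$-block on $S_v$ whose operator $K_v$
has two properties: $\tr K_v\le\sum_{y\in S_v}\mu(y)/b(y)$, and the
compression of $K_v$ to $\tL^2(S_y)$ is $K_y$ for all $y\in S_v$.

Suppose that this is done for all $y$ with $y'=v$; for a leaf $v$ there are
no such $y$. The sets $S_y$, together with $\{v\}$, form a partition of $S_v$.
Take the blocks already constructed on the sets $S_y$ and the elementary
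$b(v)$-block on $\{v\}$. Since $b(y)\le b(v)$, reduction turns all of them
into $b(v)$-blocks with remainders at most $b(v)/2$. Any two such blocks can
be joined, and after a reduction the new remainder is again at most $b(v)/2$.
Repeating this, we obtain one block on $S_v$. It has both properties by
Lemma \ref{2:lem}.

Finally, let $K$ be the orthogonal sum of the operators $K_v$ with $v'=x_0$.
Then $0\le K\le I$ and the trace is as required. The compression of $K$ to
$\tL^2(S_v)$ is $K_v$ for every $v\in\CV$, so it remains to apply
\eqref{2:quarter}.
\end{proof}

\section{Variational setting. Reduction to point masses on a tree}

\subsection{The operators $\BB_\mu$}
The Hilbert space $\tH^1(\BG,x_0)$ consists of the continuous functions $u$
on $\BG$ which are absolutely continuous on each edge and satisfy $u(x_0)=0$
and $u'\in\tL^2(\BG)$. Its norm is $\|u'\|_2$. Since
$|u(x)-u(y)|^2\le\rho(x,y)\|u'\|_2^2$, there are elements
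$k_x\in\tH^1(\BG,x_0)$ such that
\begin{equation}\label{3:k}
u(x)=(u,k_x),\qquad k_{x_0}=0,\qquad\|k_x-k_y\|^2\le\rho(x,y).
\end{equation}

Let $\mu$ be a non-negative Borel measure on $\BG\setminus\{x_0\}$. We define
$J(\mu)$ by \eqref{1:J}, with $d\mu$ in place of $V\,dx$. Suppose that $W$ is
admissible and $\int W^{-1}d\mu<\infty$. Integrating $W$ over a path from
$x_0$ to $x$ along which it does not increase, we get
\begin{equation}\label{3:W}
W(x)\|k_x\|^2\le W(x)\rho(x_0,x)\le\int_\BG W\,dx .
\end{equation}
Hence the form $\int|u|^2d\mu$ generates in $\tH^1(\BG,x_0)$ the non-negative
trace class operator $\BB_\mu=\int k_x\otimes k_x\,d\mu(x)$, and
\begin{equation}\label{3:tr}
\tr\BB_\mu\le J(\mu).
\end{equation}
For $d\mu=V\,dx$ we write $\BB_V$. If $V$ is real and $J(|V|)<\infty$, we put
$\BB_V=\BB_{V_+}-\BB_{V_-}$. The equation $\BB_Vu=\la u$ means that
\[
\la\int_\BG u'\overline{\varphi'}\,dx=\int_\BG Vu\overline\varphi\,dx,
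\qquad\forall\varphi\in\tH^1(\BG,x_0).
\]
This is the weak form of \eqref{1:prob}. As in \cite{S1}, by the eigenvalues
of \eqref{1:prob} we mean those of $\BB_V$. Additional Dirichlet conditions,
including conditions at infinity, can only decrease the numbers $\la_n^\pm$.

We shall prove the two basic inequalities for arbitrary measures.

\begin{thm}\label{3:thm}
Let $J(\mu)<\infty$. Then for all $\la>0$ and $z>0$ the eigenvalues
$\la_k=\la_k(\BB_\mu)$ satisfy
\begin{equation}\label{3:both}
\sum_k\min(\la_k,\la)\le\sqrt{\la J(\mu)},\qquad
\sum_k\log(1+z^2\la_k)\le z\sqrt{J(\mu)} .
\end{equation}
\end{thm}

\subsection{Reduction to a tree}
In the next two lemmas an admissible function $W$ is fixed.

\begin{lem}\label{3:appr}
Let $\int W^{-1}d\mu<\infty$. Then there are finitely supported measures
$\mu_j$ such that $\int W^{-1}d\mu_j\le\int W^{-1}d\mu$ and
$\BB_{\mu_j}\to\BB_\mu$ in the trace norm.
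\end{lem}

\begin{proof}
Put $d\nu=W^{-1}d\mu$ and $F(x)=W(x)\,k_x\otimes k_x$, so that
$\BB_\mu=\int F\,d\nu$. By \eqref{3:k} and \eqref{3:W}, $F$ is a bounded Borel
function with values in the separable Banach space of trace class operators.
Given $\varepsilon>0$, split $\BG\setminus\{x_0\}$ into countably many Borel
sets on each of which the oscillation of $F$ is less than $\varepsilon$.
Finitely many of them, say $E_1,\dots,E_r$, cover everything except a set of
$\nu$-measure less than $\varepsilon$. Choose $x_i\in E_i$ and put
$\tilde\mu=\sum_{i=1}^r\nu(E_i)W(x_i)\delta_{x_i}$. Then
$\int W^{-1}d\tilde\mu\le\int d\nu$, and the trace norm of
$\BB_{\tilde\mu}-\BB_\mu$ is at most $\varepsilon(\int d\nu+\int W\,dx)$.
\end{proof}

\begin{lem}\label{3:tree}
Let $\mu$ have finite support. Then there is a tree $\BT\subset\BG$, with
finitely many edges and with the root $x_0$, such that $\mu$ is supported on
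$\CV$, $W(v)\le W(v')$ whenever $v'\ne x_0$, and
\begin{equation}\label{3:len}
\sum_{v\in\CV}\ell_vW(v)\le\int_\BG W\,dx .
\end{equation}
For all $k$ one has $\la_k(\BB_\mu)\le\la_k(C)$, where $C$ is the operator
\begin{equation*}
C=\sum_{v\in\CV}\ell_v\,\chi_v\otimes\chi_v\qquad\text{in }\tL^2(\mu).
\end{equation*}
\end{lem}

\begin{proof}
Start with the tree $\{x_0\}$ and add the points of the support one by one. To
add $x$, take a path from $x_0$ to $x$ along which $W$ does not increase, find
its last point lying in the tree already built, and attach the rest of the
path. The result is again a tree in which $W$ does not increase away from the
root. At the end, we include the support of $\mu$ among the vertices. Since
$W\ge W(v)$ on the edge joining $v'$ and $v$, we get \eqref{3:len}.

Define $R:\tH^1(\BG,x_0)\to\mathbb C^\CV$ and $A:\mathbb C^\CV\to\tL^2(\mu)$,
where $\mathbb C^\CV$ has the standard scalar product, by
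\[
(Ru)_v=\ell_v^{-1/2}\bigl(u(v)-u(v')\bigr),\qquad
Aa=\sum_{v\in\CV}\ell_v^{1/2}a_v\chi_v .
\]
Then $\|R\|\le1$ by Cauchy's inequality, and $ARu$ is the restriction of $u$
to $\CV$. Thus $\BB_\mu=R^*A^*AR$, and
$\la_k(\BB_\mu)\le\la_k(A^*A)=\la_k(AA^*)=\la_k(C)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{3:thm}}
Fix an admissible $W$ for which $M:=\int W^{-1}d\mu$ is finite, and put
$L=\int W\,dx$. It is enough to prove \eqref{3:both} with $LM$ instead of
$J(\mu)$. Each eigenvalue depends continuously on the operator. Hence, by
Lemma \ref{3:appr} and Fatou's lemma, we may assume that $\mu$ has finite
support. By Lemma \ref{3:tree} we may then replace $\BB_\mu$ by $C$.

\smallskip
1. If $B\ge0$ and $0\le K\le I$ are trace class operators, then
\begin{equation}\label{4:fan}
\sum_k\min(\la_k(B),\la)\le\la\tr K+\tr(I-K)B .
\end{equation}
This is a form of Ky Fan's principle. To verify it, take an orthonormal system
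of eigenvectors $\varphi_k$ of $B$, put $\kappa_k=(K\varphi_k,\varphi_k)\in[0,1]$,
and add up the inequalities
$\min(\la_k(B),\la)\le\kappa_k\la+(1-\kappa_k)\la_k(B)$.

Let $K$ be given by Theorem \ref{2:K} for $b(v)=\beta W(v)$, where $\beta>0$.
Then $\tr K\le M/\beta$, and by \eqref{3:len}
\[
\tr(I-K)C=\sum_{v\in\CV}\ell_v\bigl((I-K)\chi_v,\chi_v\bigr)\le\beta L/4 .
\]
Thus $\sum_k\min(\la_k(C),\la)\le\la M/\beta+\beta L/4$. The infimum of the
right-hand side over $\beta$ is $\sqrt{\la LM}$. This proves the first
inequality in \eqref{3:both}.

\smallskip
2. We compute $\det(I+z^2C)=\det(I+z^2A^*A)$ by the usual Gaussian
elimination on a tree. The substitution $a_v=\ell_v^{-1/2}(u(v)-u(v'))$, with
$u(x_0)=0$, shows that this determinant equals $\det q_z/\det q_0$, where
$q_z$ is the following form in the variables $u(v)$, $v\in\CV$:
\[
q_z[u]=\sum_{v\in\CV}\Bigl(\ell_v^{-1}|u(v)-u(v')|^2+z^2\mu(v)|u(v)|^2\Bigr).
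\]
Starting from the leaves, define non-negative numbers $c_v$ and $c_v^*$ by
\begin{equation}\label{4:c}
c_v=z^2\mu(v)+\sum_{y:\,y'=v}c_y^*,\qquad c_v^*=\frac{c_v}{1+\ell_vc_v}.
\end{equation}
Summing over $v$ the identities
\[
\frac{|u(v)-u(v')|^2}{\ell_v}+c_v|u(v)|^2-c_v^*|u(v')|^2
=\frac{1+\ell_vc_v}{\ell_v}\Bigl|u(v)-\frac{u(v')}{1+\ell_vc_v}\Bigr|^2,
\]
we obtain $q_z[u]$ on the left. So $q_z$ is diagonalized by a triangular
substitution with unit diagonal, and
\[
\det(I+z^2C)=\prod_{v\in\CV}(1+\ell_vc_v).
\]
For $x\ge0$ one has $\log(1+x)\le x/\sqrt{1+x}$; this is the inequality
$s\le\sinh s$ for $1+x=e^{2s}$. With $x=\ell_vc_v$ it reads
$\log(1+\ell_vc_v)\le\sqrt{\ell_v(c_v-c_v^*)}$. By Cauchy's inequality and
\eqref{3:len},
\[
\bigl(\log\det(I+z^2C)\bigr)^2\le L\sum_{v\in\CV}\frac{c_v-c_v^*}{W(v)} .
\]
Finally, \eqref{4:c} and the inequalities $W(y)\le W(y')$ give
\[
\sum_{v\in\CV}\frac{c_v-c_v^*}{W(v)}
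=z^2\sum_{v\in\CV}\frac{\mu(v)}{W(v)}
+\sum_{y:\,y'\ne x_0}\frac{c_y^*}{W(y')}-\sum_{y\in\CV}\frac{c_y^*}{W(y)}
\le z^2M .
\]
The second inequality in \eqref{3:both} follows. \qed

\subsection{Proof of Theorem \ref{1:main}}
Since $\pm\BB_V\le\BB_{V_\pm}$, we have $\la_k^\pm\le\la_k(\BB_{V_\pm})$.
Therefore \eqref{1:min} follows from Theorem \ref{3:thm}.

We prove \eqref{1:tail} in a slightly more general form. Let
$\la_k=\la_k(\BB_\mu)$, and put
$\sigma(t)=\int_t^\infty\la_{\lceil s\rceil}\,ds$ for $t>0$, so that
$\sigma(n)=\sum_{k>n}\la_k$. For $\la=\la_{\lceil t\rceil}$ we have
\[
t\la+\sigma(t)=\sum_k\min(\la_k,\la)\le\sqrt{\la J(\mu)}\le t\la+\frac{J(\mu)}{4t}.
\]
Hence
\begin{equation}\label{4:sigma}
\sigma(t)\le\frac{J(\mu)}{4t},\qquad\forall t>0 .
\end{equation}
For $t=n$ and $d\mu=V_\pm dx$ this yields \eqref{1:tail}.

\smallskip
We turn to the asymptotics. Let $n_\pm(\la,V)$ be the number of eigenvalues of
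$\pm\BB_V$ greater than $\la$. Then \eqref{1:weyl} is equivalent to
\begin{equation}\label{4:count}
\lim_{\la\to+0}\sqrt\la\;n_\pm(\la,V)=\pi^{-1}\int_\BG\sqrt{V_\pm}\,dx .
\end{equation}
This formula is known for a real integrable weight on a segment with the
Dirichlet conditions at both ends \cite{BS}.

Enumerate the edges of $\BG$. Let $V_j=V$ at those points of the first $j$
edges where $|V|\le j$, and $V_j=0$ elsewhere. The functions vanishing at the
endpoints of these edges form a subspace of finite codimension in
$\tH^1(\BG,x_0)$. The compression of $\BB_{V_j}$ to this subspace is the
orthogonal sum of finitely many Dirichlet problems on segments and of a zero
operator. Hence \eqref{4:count} holds for $V_j$.

Take an admissible $W$ with $|V|/W\in\tL^1(\BG)$. By dominated convergence,
\[
\varepsilon_j:=\int_\BG W\,dx\int_\BG\frac{|V-V_j|}W\,dx\to0 ,
\]
and by \eqref{1:min}, $n_\pm(\la,V-V_j)\le\sqrt{\varepsilon_j/\la}$. For
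$0<\delta<1$, Weyl's inequality for a sum of operators gives
\[
n_\pm\bigl((1+\delta)\la,V_j\bigr)-\sqrt{\frac{\varepsilon_j}{\delta\la}}
\le n_\pm(\la,V)\le
n_\pm\bigl((1-\delta)\la,V_j\bigr)+\sqrt{\frac{\varepsilon_j}{\delta\la}} .
\]
Multiply by $\sqrt\la$ and let $\la\to0$, then $j\to\infty$, and then
$\delta\to0$. Since $\int\sqrt{(V_j)_\pm}\,dx\to\int\sqrt{V_\pm}\,dx$ by
monotone convergence, we obtain \eqref{4:count}. \qed

\subsection{Proof of Theorem \ref{1:det}}
The inequality \eqref{1:prod} follows from Theorem \ref{3:thm} and from
$\la_k^\pm\le\la_k(\BB_{V_\pm})$. It is enough to prove \eqref{1:log} for
$\la_k=\la_k(\BB_\mu)$. By homogeneity we may assume $J(\mu)=1$, the case
$J(\mu)=0$ being trivial. Put $D(z)=\sum_{k\le n}\log(1+z^2\la_k)$. Since
$\int_0^\infty z^{-2}\log(1+z^2)\,dz=\pi$,
\[
\pi\sum_{k\le n}\sqrt{\la_k}=\int_0^\infty D(z)\,\frac{dz}{z^2}.
\]
On $(0,1)$ we use $D(z)\le z^2$, which follows from \eqref{3:tr}. On $(1,n)$
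we use $D(z)\le z$. On $(n,\infty)$ we use
\[
D(z)\le D(n)+2n\log(z/n)\le n+2n\log(z/n).
\]
The three contributions are at most $1$, $\log n$ and $3$. \qed

\section{Sharpness of the estimates. Complementary remarks}

\subsection{Sums of consecutive eigenvalues}
As in \cite{S2,F}, the extremal graphs are stars. Let $\BG$ consist of $N$
edges of length $L/N$ issuing from $x_0$, and let $\mu$ place the mass $M/N$
at the free end of each edge. Then $LM/N^2$ is the only non-zero eigenvalue of
$\BB_\mu$, and its multiplicity is $N$. Since $J(\mu)\le LM$, the first
inequality in \eqref{3:both} turns into an equality for $\la=LM/N^2$. For
$N=2n$ we get $\sum_{k>n}\la_k=LM/(4n)$. By \eqref{3:k}, spreading the masses
over short intervals changes $\BB_\mu$ arbitrarily little in the trace norm.
Hence the constants in \eqref{1:tail} and \eqref{1:ind} are best possible for
every $n$, even for bounded $V$ on compact trees and with $|\BG|\int V_\pm dx$
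in place of $J(V_\pm)$.

In fact we obtain the sharp bound for any sum of consecutive eigenvalues: for
$0\le n<N$,
\begin{equation}\label{5:block}
\la_{n+1}+\dots+\la_N\le J(\mu)\max_{n<j\le N}\frac{j-n}{j^2}.
\end{equation}
For $n=0$ this follows from \eqref{3:tr}, and for $N\ge2n>0$ from
\eqref{4:sigma}. If $N<2n$, the mean value of $\la_{\lceil s\rceil}$ over
$(n,N)$ does not exceed its mean value over $(N/2,N)$, which is at most
$2N^{-1}\sigma(N/2)\le J(\mu)/N^2$. Equality in \eqref{5:block} is attained
by the star with $j$ edges, where $j$ is the maximizing index.

\subsection{Optimality of the function $\min(x,1)$}
Let $f:[0,\infty)\to[0,\infty)$ be concave, with $f(0)=0$ and $f(1)=1$. Such a
function is non-decreasing. So, by homogeneity in $\mu$, an inequality
\begin{equation}\label{5:f}
\sum_kf\bigl(\la_k(\BB_\mu)\bigr)\le\sqrt{|\BG|\,\mu(\BG)},
\end{equation}
valid for all $\BG$ and $\mu$, would contain \eqref{1:sol}.

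\begin{prop}\label{5:uniq}
For $f$ as above, \eqref{5:f} holds for all graphs of finite total length and
all finite measures if and only if $f(x)=\min(x,1)$.
\end{prop}

\begin{proof}
Sufficiency follows from Theorem \ref{3:thm}. Conversely, concavity and
monotonicity give $f(x)\ge\min(x,1)$, and we have to prove the opposite
inequality.

Take a star with $N$ edges of unit length and with unit masses at their free
ends. Join its centre to $x_0$ by an edge of length $y/N$, where $y>0$. The
non-zero eigenvalues are $1+y$ and $1$, the latter of multiplicity $N-1$. By
\eqref{5:f}, $f(1+y)+N-1\le\sqrt{N^2+y}$. Letting $N\to\infty$, we get
$f(1+y)\le1$.

Now let $0<s<1$, $\BG=[0,1-s+s^2]$ and $x_0=0$. Place the mass $s(1-s)^{-2}$
at the point $(1-s)^2$ and the unit mass at the right end. The operator
$\BB_\mu$ has two non-zero eigenvalues, with sum $1+s^2$ and product $s^2$.
So they are $1$ and $s^2$. On the other hand,
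\[
\sqrt{|\BG|\mu(\BG)}=\frac{1-s+s^2}{1-s}=1+\frac{s^2}{1-s}.
\]
Thus $f(s^2)/s^2\le(1-s)^{-1}$. Since $f(x)/x$ is non-increasing, letting
$s\to0$ gives $f(x)\le x$ for all $x$.
\end{proof}

\subsection{Monotone weights}
Suppose that $V$ is positive and finite, and that every point can be reached
from $x_0$ by a path along which $V$ does not increase. Examples are
$V\equiv1$ on any graph, and any positive non-increasing function of
$\rho(x_0,x)$ on a tree. Then $J(V)=(\int\sqrt V\,dx)^2$. For such weights the
assumption $J(V)<\infty$ is also necessary for $\la_n=O(n^{-2})$. This is seen
by applying \eqref{4:count} to the weights $V_j\le V$ of Subsection 4.2.

If $J(V)<\infty$, then \eqref{1:weyl} gives, as $z\to\infty$ and $n\to\infty$,
\[
\sum_k\log(1+z^2\la_k)\sim z\sqrt{J(V)},\qquad
\sum_{k\le n}\sqrt{\la_k}\sim\frac{\log n}\pi\sqrt{J(V)} .
\]
Hence the coefficient of $z$ in \eqref{1:prod} and the coefficient of $\log n$
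in \eqref{1:log} cannot be lowered for any such pair $\BG,V$. We make no claim
of optimality for the term $4$ in \eqref{1:log}.

\subsection{Schatten classes}
For $1/2<p<1$,
\begin{equation}\label{5:p}
\sum_k\la_k^p(\BB_\mu)\le\frac{p\sin\pi p}{\pi(1-p)(2p-1)}\,J(\mu)^p .
\end{equation}
Indeed, let $J(\mu)=1$. By \eqref{3:tr} and \eqref{3:both},
$\sum_k\log(1+s\la_k)\le\min(s,\sqrt s)$. It remains to use the formula
\[
\la^p=\frac{p\sin\pi p}{\pi}\int_0^\infty s^{-p-1}\log(1+s\la)\,ds .
\]
As $p\to1$, the constant in \eqref{5:p} tends to the sharp value $1$. As
$p\to1/2$, it is equivalent to $\pi^{-1}(2p-1)^{-1}$. This is asymptotically
sharp by \eqref{1:weyl} with $V\equiv1$, and is $\pi$ times smaller than what
\eqref{1:sol} gives. We do not know the best constant for a fixed $p$.

\subsection{Systems}
Let $u$ take values in $\mathbb C^d$, and let $V(x)$ be a non-negative
Hermitian $d\times d$ matrix whose trace $h(x)$ satisfies $J(h)<\infty$. The
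operator $\BB_V$ is now generated by the form $\int(Vu,u)\,dx$. Let $P$ be the
spectral projection of the scalar operator $\BB_h$ for the interval
$(d\la,\infty)$, and let $K$ act as $P$ on each component of $u$. The diagonal
blocks of $\BB_V$ add up to $\BB_h$, so \eqref{4:fan} gives
\begin{align*}
\sum_k\min\bigl(\la_k(\BB_V),\la\bigr)&\le d\la\tr P+\tr(I-P)\BB_h\\
&=\sum_k\min\bigl(\la_k(\BB_h),d\la\bigr)\le\sqrt{d\la J(h)} .
\end{align*}
In particular, for $|\BG|<\infty$,
\[
n^2\la_n(\BB_V)\le d\,|\BG|\int_\BG\tr V\,dx .
\]
Scalar matrices on stars show that the factor $d$ is sharp whenever $d$
divides $n$. The estimate \eqref{1:sol}, combined with $V\le hI$, gives only
the factor $d^2$.

\section{The problem without the Dirichlet condition}

On a graph of finite total length, the condition $u(x_0)=0$ can be removed
with no loss in the tail estimate. Let $\mu\ne0$ be a finite measure on $\BG$,
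and let $0=\omega_1<\omega_2\le\dots$ be the eigenvalues of the problem
$-\Delta u=\omega\mu u$ with the natural conditions at all vertices. More
precisely, $\omega_2^{-1},\omega_3^{-1},\dots$ are the eigenvalues, continued
by zeros if necessary, of the operator $\BB_\mu^0$ generated in
$\tH^1(\BG,x_0)$ by the form $\min_{c\in\mathbb C}\int|u-c|^2d\mu$. They do not
depend on $x_0$.

\begin{thm}\label{6:thm}
If $|\BG|<\infty$, then
\begin{equation}\label{6:tail}
\sum_{k>n}\frac1{\omega_k}\le\frac{|\BG|\,\mu(\BG)}{4n},\qquad\forall n\in\N .
\end{equation}
Equality holds for the star with $2n$ equal edges and equal masses at their
free ends.
\end{thm}

We need a version of Theorem \ref{2:K} in which $K$ preserves the constant
function $\mathbf 1$.

\begin{lem}\label{6:lem}
In the notation of Section 2, let $M=\mu(\CV)$ and $0<b\le M$. Suppose that
$\mu(v)\le b/2$ for all $v$. Then there is an operator $0\le K\le I$ in
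$\tL^2(\mu)$ such that $K\mathbf1=\mathbf1$, $\tr K=M/b$, and
$((I-K)\chi_v,\chi_v)\le b/4$ for all $v\in\CV$.
\end{lem}

\begin{proof}
Place the elementary $b$-block at each vertex of $\BT$, with $\mu(x_0)=0$. We
shrink the tree by moves of two kinds:
\begin{itemize}
\item[(A)] join two blocks placed at the same vertex;
\item[(B)] if a vertex of degree one of the current tree carries exactly one
block, delete this vertex and its edge, and transfer the block to the other
end of the edge.
\end{itemize}
When the edge joining $v'$ and $v$ is deleted, the set of the transferred
block is either $S_v$ or its complement. The operator of this block satisfies
\eqref{2:quarter} and remains a compression of the operators of all later
blocks containing it. The sum of the traces is always $M/b$. Let $s$ be the
current sum of the remainders. Initially $s=M\ge b$.

\smallskip
1. As long as $s>2b$, make any move, and follow each joining by a reduction
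with $\tilde b=b$. All remainders then stay at most $b/2$. A move is always
possible: there are at least two blocks, so either some vertex carries two of
them, or (B) applies. Each step lowers $s$ by at most $b$, and decreases the
number of blocks or of edges. Hence we arrive at a position in which
$b\le s\le2b$ and all remainders are at most $b/2\le s/2$.

\smallskip
2. Choose a vertex $c$ of the current tree which minimizes the sum of the
distances to the blocks, weighted by their remainders. Each component of the
complement of $c$ carries a total remainder at most $s/2$, since otherwise a
step into this component would decrease the sum. As $s/2\le b$, moves (A) and
(B), without reductions, gather the blocks of each component into one block
and bring it to $c$. Now all the edges are deleted. We are left with blocks
$(S_j,K_j,w_j,m_j)$ such that $\sum m_j=s$ and $m_j\le s/2$.

\smallskip
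3. The numbers $m_j$ are therefore the side lengths of a closed plane polygon,
possibly degenerate. That is, $\sum m_je_j=0$ for some unit vectors
$e_j\in\R^2$. Put
\[
\gamma_{ij}=s^{-1}+(b^{-1}-s^{-1})\,e_i\cdot e_j,\qquad
K=\bigoplus_jK_j+\sum_{i\ne j}\gamma_{ij}\,w_i\otimes w_j .
\]
The matrix $(\gamma_{ij})$ is non-negative definite, $\gamma_{jj}=b^{-1}$, and
$\sum_j\gamma_{ij}m_j=1$. By \eqref{2:block},
\[
K\ge\sum_{i,j}\gamma_{ij}\,w_i\otimes w_j\ge0,\qquad
(I-K)\mathbf1=\sum_i\Bigl(1-\sum_j\gamma_{ij}m_j\Bigr)w_i=0 .
\]
In checking that $K\le I$ we may ignore the indices with $m_j=0$, because
$w_j=0$ for them. The matrix $(\sqrt{m_i}\,\gamma_{ij}\sqrt{m_j})$ is
non-negative definite. It has the eigenvalue $1$, with the eigenvector
$(\sqrt{m_j})$, and its trace is $s/b\le2$. So none of its eigenvalues exceeds
$1$. Together with \eqref{2:cs} this gives, for $a_j=(\varphi,w_j)$,
\[
\bigl((I-K)\varphi,\varphi\bigr)\ge\sum_j\frac{|a_j|^2}{m_j}
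-\sum_{i,j}\gamma_{ij}\overline{a_i}a_j\ge0 .
\]
The compression of $K$ to $\tL^2(S_j)$ is $K_j$. Hence $\tr K=M/b$, and for
each $v\in\CV$ the form of $I-K$ is at most $b/4$ on one of the functions
$\chi_v$ and $\mathbf1-\chi_v$. Since $(I-K)\mathbf1=0$, it takes the same
value on both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{6:thm}]
Let $M=\mu(\BG)$ and $b=M/n$. We show that
\begin{equation}\label{6:min}
\sum_{k\ge2}\min(\omega_k^{-1},\la)\le(n-1)\la+\frac{b\,|\BG|}4,
\qquad\forall\la\ge0 .
\end{equation}
For $\la=\omega_{n+1}^{-1}$ this is \eqref{6:tail}.

We have $\BB_\mu^0=\int k_x\otimes k_x\,d\mu-M^{-1}g\otimes g$, where
$g=\int k_x\,d\mu$. By \eqref{3:k}, $k_x$ is a bounded and uniformly continuous
function of $x$. So $\BB^0_\mu$ changes little in norm if all of the mass,
except for a small portion, is moved by small distances. By Fatou's lemma, it
is therefore enough to prove \eqref{6:min} for measures of mass $M$ which
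consist of finitely many atoms, each of mass at most $b/2$ and located away
from $x_0$.

Apply Lemma \ref{3:tree} with $W\equiv1$. Let $\Pi$ be the orthogonal
projection in $\tL^2(\mu)$ onto the complement of the constants. Then
$\BB_\mu^0=R^*A^*\Pi AR$, whence $\omega_{k+1}^{-1}\le\la_k(\Pi C\Pi)$. Let $K$
be given by Lemma \ref{6:lem}. Since $K\mathbf1=\mathbf1$, we have
$\tr\Pi K\Pi=n-1$ and
\[
\tr(I-\Pi K\Pi)\,\Pi C\Pi=\tr(I-K)C\le\frac b4\sum_{v\in\CV}\ell_v\le\frac{b\,|\BG|}4 .
\]
Now \eqref{4:fan}, applied to $\Pi C\Pi$ and $\Pi K\Pi$, gives \eqref{6:min}.

For the star in the statement, $\omega_k^{-1}=|\BG|M/(2n)^2$ if $2\le k\le2n$,
and $\omega_k^{-1}=0$ if $k>2n$. So \eqref{6:tail} is an equality.
\end{proof}

\end{document}
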